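\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bP}{\vec{\Phi}}
\newcommand{\bx}{\vec{\xi}}
\newcommand{\bn}{\vec{n}}
\newcommand{\br}{\vec{r}}
\newcommand{\bff}{\vec{f}}
\newcommand{\Mob}{{\mathcal M}^+(\Sp^2)}
\newcommand{\F}{{\mathcal F}_{\Sp^2}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{Compactness of Spheres of Finite Total Curvature\\ without Neck Analysis.}
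\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We give a short proof of the theorem of Mondino and Rivi\`ere on sequences of weak branched immersions of $\Sp^2$ into a compact manifold with bounded area and bounded total curvature. We show that such a sequence is a finite sum of M\"obius reparametrizations of fixed immersions, up to an error which tends to zero uniformly and in energy. One explicit change of variables then makes all these M\"obius maps uniformly Lipschitz, and the limiting map is produced by the Arzel\`a--Ascoli theorem. The domain is never cut into bubble regions and necks.}

\medskip

\noindent{\bf Math. Class.} 53C42, 49Q10, 58E20, 35J50.

\section{Introduction}

We fix a compact Riemannian manifold $(M^m,h)$ and regard it, by Nash's theorem, as a submanifold of some $\R^n$. We identify $\Sp^2$ with $\C\cup\{\infty\}$ and write $\Mob$ for the group of orientation preserving M\"obius transformations.

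Since the work of Sacks and Uhlenbeck \cite{SaU} it has been known that a sequence of spheres minimizing the Dirichlet energy may break into several spheres lying far from one another. Mondino and Rivi\`ere \cite{MoRi1} proved that a bound on the total curvature prevents this: the pieces stay attached, and together they form a single Lipschitz sphere. This result is the basis of their construction of Willmore spheres in homotopy classes \cite{MoRi2}. It concerns the following maps.

\begin{Dfi}
A Lipschitz map $\bP:\Sp^2\to M^m$ is a weak, possibly branched, immersion, and we write $\bP\in\F$, when the following three conditions hold.
\begin{itemize}
\item[i)] For some $C\ge1$ one has $|d\bP|^2\le C\,|d\bP\wedge d\bP|$ almost everywhere.
\item[ii)] Outside a finite set, $|d\bP|$ is locally essentially bounded away from zero.
\item[iii)] The Gauss map $\bn_{\bP}:=\star_h\,\dfrac{\p_x\bP\wedge\p_y\bP}{|\p_x\bP\wedge\p_y\bP|}$ is of class $W^{1,2}$,\footnote{It makes no difference to require this only locally outside a finite set, together with the finiteness of the integral, because $\bn_{\bP}$ is bounded and points have zero capacity. The operator $\star_h$ refers to either orientation of $\bP^*TM$.} so that $\int_{\Sp^2}|D\bn_{\bP}|^2\,dvol_g<\infty$. Here $g=\bP^*h$ and $D$ is the covariant derivative of $(M^m,h)$.
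\end{itemize}
\end{Dfi}

Condition i) is automatic for conformal maps. For a Lipschitz map $\vec a$ on $\Sp^2$ we let $\Area(\vec a)=\int|\p_x\vec a\wedge\p_y\vec a|\,dx\,dy$, and we let $\vec a_*[\Sp^2]$ be the current $\omega\mapsto\int_{\Sp^2}\vec a^{\,*}\omega$. Our purpose is to give a new proof of the main theorem of \cite{MoRi1}.

\begin{Th}\label{th-main}
Let $\bP_k\in\F$ be conformal, with induced metrics $g_k$, and suppose that
\be\label{hyp}
\limsup_{k\to\infty}\int_{\Sp^2}\big[1+|D\bn_{\bP_k}|^2\big]\,dvol_{g_k}<\infty,\qquad
\liminf_{k\to\infty}\ \diam\bP_k(\Sp^2)>0 .
\ee
Along a subsequence there are bilipschitz homeomorphisms $\Psi_k$ of $\Sp^2$, a map $\bff_\infty\in W^{1,\infty}(\Sp^2,M^m)$, an integer $N\ge1$ and, for $i=1,\dots,N$, transformations $f^i_k\in\Mob$, a conformal map $\bx^i\in\F$ and a finite set $B^i\subset\Sp^2$, such that
\begin{gather}
\bP_k\circ\Psi_k\to\bff_\infty\quad\text{in }C^0(\Sp^2,M^m),\label{c1}\\
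\bP_k\circ f_k^i\wto\bx^i\quad\text{weakly in }W^{2,2}_{loc}(\Sp^2\setminus B^i),\label{c2}\\
\bff_\infty(\Sp^2)=\bigcup_{i=1}^N\bx^i(\Sp^2),\label{c3}\\
\Area(\bP_k)\to\Area(\bff_\infty)=\sum_{i=1}^N\Area(\bx^i),\label{c4}\\
(\bff_\infty)_*[\Sp^2]=\sum_{i=1}^N\bx^i_*[\Sp^2].\label{c5}
\end{gather}
\end{Th}

The original proof counts branch points, estimates the conformal factor from both sides and selects a nondegenerate M\"obius gauge by means of a monotonicity formula. It locates further bubbles by cutting and filling, which involves a biharmonic interpolation and the Beltrami equation, and it builds $\Psi_k$ by induction along the resulting tree. Chen and Li \cite{CL} obtained the area identity and the absence of necks by another method, which applies to every genus and to degenerating conformal classes. They combine $\varepsilon$-regularity, a decay estimate on long cylinders, removal of singularities and a bubble tree construction. A free boundary version of their theorem is given in \cite{GWZ}. Lamm and Sharp \cite{LS}, building on \cite{LR}, derive the energy identity and the absence of necks for a larger class of systems from Lorentz space estimates on annuli. In all these arguments the domain is divided into pieces and the necks are estimated separately.

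We work on the whole sphere at once, in two independent steps. The first is the formula
\be\label{intro-split}
\bP_k=\vec c+\sum_{i=1}^N\bx^i\circ(f_k^i)^{-1}+o(1)\qquad\text{in }C^0\cap W^{1,2}(\Sp^2).
\ee
It holds because a conformal map solves a \emph{linear} equation with a Jacobian structure, whose coefficient is its Gauss map. The second step is elementary: any $N$ M\"obius maps become Lipschitz, with a constant depending only on $N$, after composition with one and the same homeomorphism. After this change of variables each term of (\ref{intro-split}) subconverges uniformly, and $\bff_\infty$ is the sum of the limits.

The model for (\ref{intro-split}) is the theorem of Brezis and Coron \cite{BC} on the constant mean curvature equation. Extracting weak limits until none is left is the usual scheme of profile decompositions \cite{St,Ge}. The Jacobian form of $\Delta\bP$ is well known from Rivi\`ere's approach to Willmore surfaces \cite{Ri2}. The local regularity that we need goes back to M\"uller--\v{S}ver\'ak \cite{MS} and H\'elein \cite{He}, and at branch points also to \cite{KL,Ri3}. We reprove it by combining H\'elein's frames with the classical similarity principle. We know of no earlier source for the change of variables. A related idea, that of lowering the Lipschitz constant of a holomorphic sphere by adding marked points, appears in \cite{Sw}. Apart from textbook analysis, we quote only the three classical estimates stated in Section 2.1.

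\medskip

Section 2 sets up the linear equation and its local regularity. Section 3 proves (\ref{intro-split}), and Section 4 constructs the change of variables. In Section 5 we prove Theorem~\ref{th-main} and check that currents and homotopy classes pass to the limit.

\section{A linear equation for conformal immersions and the control of the conformal factor.}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product of $1$-forms. These, as well as the operator $*$ given by $*dx=dy$ and $*dy=-dx$, are invariant under holomorphic changes of variable. Thus $d{*}dw=\Delta w\,dx\wedge dy$. The disc of radius $\rho$ about $0$ is $D_\rho$, and $C$ denotes constants depending only on $n$. The rule $d(a\beta)=da\wedge\beta+a\,d\beta$ holds in distributions when $a\in W^{1,2}\cap L^\infty$, $\beta\in L^2$ and $d\beta\in L^1$, as one sees by mollifying $a$.

Let $G$ be the Grassmannian of oriented $2$-planes in $\R^n$, viewed as the compact set of unit simple $2$-vectors. We identify $J=e_1\wedge e_2\in G$, for $e_1,e_2$ orthonormal, with the matrix which sends $e_1$ to $e_2$, sends $e_2$ to $-e_1$, and vanishes on their orthogonal complement.

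\subsection{Three classical estimates}

\noindent{\bf (W)} {\it Wente's inequality} (\cite{We}, \cite[Chapter 3]{He}, \cite{Top}). Let $a,b\in W^{1,2}(D_1)$ and $w\in W^{1,2}_0(D_1)$, or let $a,b,w\in W^{1,2}(\Sp^2)$. The equation $d{*}dw=da\wedge db$ is solvable for $w$ in these spaces. Its solutions are continuous and satisfy
\[
\osc w+\|dw\|\le C\,\|da\|\,\|db\| .
\]

\noindent{\bf (H)} {\it Jacobians and BMO} (\cite[Theorem II.1]{CLMS} and Fefferman's inequality \cite{FS}). For $a,b\in W^{1,2}(\Sp^2)$ and $w\in L^\infty(\Sp^2)$,
\[
\Big|\int_{\C}w\,da\wedge db\Big|\le C\,[w]\,\|da\|\,\|db\|,\qquad [w]:=\sup_B\frac1{|B|}\int_B|w-w_B|\,dx\,dy ,
\]
where $B$ ranges over the discs of $\C$ and $w_B$ is the mean of $w$ over $B$.

\medskip

\noindent{\bf (F)} {\it H\'elein's frames} (\cite[Lemma 5.1.4]{He}). There is $\varepsilon_0=\varepsilon_0(n)\in(0,1)$ such that every $J\in W^{1,2}(D_1,G)$ with $\|dJ\|^2\le\varepsilon_0$ equals $e_1\wedge e_2$ for some pointwise orthonormal $e_1,e_2\in W^{1,2}(D_1,\R^n)$ with $\|de_1\|+\|de_2\|\le C\|dJ\|$.

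\subsection{Conformal pairs}

\begin{Dfi}
A conformal pair on $\Omega=D_1$ or $\Sp^2$ consists of $\bP\in W^{1,2}(\Omega,\R^n)$ and $J\in W^{1,2}(\Omega,G)$ such that
\be\label{pair}
*d\bP=-J\,d\bP\qquad\text{almost everywhere.}
\ee
\end{Dfi}

In coordinates, (\ref{pair}) reads $\p_y\bP=J\p_x\bP$ and $\p_x\bP=-J\p_y\bP$. It says that $\bP$ is weakly conformal and that $J$ is its oriented tangent plane wherever $d\bP\ne0$. Differentiating (\ref{pair}) gives
\be\label{jac}
d{*}d\bP=-\,dJ\wedge d\bP ,
\ee
and each component of the right side is a sum of Jacobians. The class of conformal pairs on $\Sp^2$ is invariant under $\Mob$. It is also closed under weak $W^{1,2}$ convergence, since $J$ then converges strongly in $L^2$.

If $\bP$ is a conformal Lipschitz map into $M^m$ with oriented tangent plane $J$, then $\bn_{\bP}=\star_hJ$. The operator $\star_h$ is a parallel isometry, and $dJ-DJ$ is given by the second fundamental form of $M^m\subset\R^n$ evaluated on $d\bP$ and $J$. Hence $\bn_{\bP}\in W^{1,2}$ if and only if $J\in W^{1,2}$, and
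\be\label{gauss}
|D\bn_{\bP}|\le|dJ|\le|D\bn_{\bP}|+C_M|d\bP| .
\ee
So every conformal element of $\F$ defines a conformal pair, and $\Area(\bP)=\frac12\|d\bP\|^2$. The next two lemmas give the converse.

\begin{Lm}\label{lm-local}{\bf[Holomorphic model]}
Let $(\bP,J)$ be a conformal pair on $D_1$ with $\|dJ\|^2\le\varepsilon_0$. There is a holomorphic function $\varphi$ on $D_1$ such that
\be\label{model}
C^{-1}|\varphi|\le|\nabla\bP|\le C|\varphi|\qquad\text{almost everywhere.}
\ee
Moreover $\|\nabla\bP\|_{L^\infty(D_{1/2})}+\|\nabla^2\bP\|_{L^2(D_{1/2})}\le C\|d\bP\|$.
\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm-local}.}
Take $e_1,e_2$ from (F), and put $\alpha_j=e_j\cdot d\bP$ and $\eta=e_1\cdot de_2$. By (\ref{pair}) we have $d\bP=\alpha_1e_1+\alpha_2e_2$ and $*\alpha_1=\alpha_2$. The product rule gives $d\alpha_1=-\eta\wedge\alpha_2$ and $d\alpha_2=\eta\wedge\alpha_1$. Therefore $\alpha=\alpha_1+\I\alpha_2$ satisfies
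\[
*\alpha=-\I\alpha,\qquad d\alpha=\I\,\eta\wedge\alpha .
\]
Since $d\eta=\sum_l de_1^l\wedge de_2^l$, (W) provides $v\in W^{1,2}_0(D_1)$ with $d{*}dv=d\eta$ and $|v|\le C$. Then $\eta=*dv+d\theta$ for some real $\theta\in W^{1,2}(D_1)$. As $*dv\wedge\alpha=-dv\wedge*\alpha=\I\,dv\wedge\alpha$, we obtain $d\alpha=-d(v-\I\theta)\wedge\alpha$. Thus $e^{v-\I\theta}\alpha$ is a closed form of type $(1,0)$. By Weyl's lemma it equals $\varphi\,dz$ with $\varphi$ holomorphic, and $|\varphi|=e^v|\p_x\bP|$. This proves (\ref{model}).

The mean value inequality for $\varphi$ now gives $|\nabla\bP|\le C\|d\bP\|$ on $D_{3/4}$. By (\ref{jac}), $\|\Delta\bP\|_{L^2(D_{3/4})}\le C\|d\bP\|$, and the interior $L^2$ estimate for $\Delta$ concludes the proof.\hfill$\Box$

\begin{Lm}\label{lm-global}{\bf[Regularity and energy gap]}
Let $(\bP,J)$ be a conformal pair on $\Sp^2$ with $\bP$ nonconstant. Then $\bP\in W^{1,\infty}\cap W^{2,2}$ and $\|dJ\|\ge C^{-1}$. If $\bP$ takes values in $M^m$, it is a conformal element of $\F$.
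\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm-global}.}
Cover $\Sp^2$ by finitely many coordinate discs on which $\int|dJ|^2\le\varepsilon_0$, in such a way that the discs of half the radius still cover. Lemma~\ref{lm-local} gives $\bP\in W^{1,\infty}\cap W^{2,2}$. If $\varphi$ vanished identically on one disc, by (\ref{model}) it would do so on every disc meeting that one, and $\bP$ would be constant. So each $\varphi$ has finitely many zeros in the closed smaller disc, and (\ref{model}) gives condition ii). When $\bP$ takes values in $M^m$, condition iii) follows from (\ref{gauss}). Finally, (W) applied to (\ref{jac}) yields $\|d\bP\|\le C\|dJ\|\,\|d\bP\|$.\hfill$\Box$

\section{A splitting of the sequence under the action of the M\"obius group.}

We say that $m_k\in\Mob$ \emph{diverges} if it leaves every compact subset of the group. Write $m_k=R_k\circ(z\mapsto t_kz)\circ R_k'$ with rotations $R_k,R_k'$ and $t_k\ge1$. Divergence means $t_k\to\infty$. In that case, along a subsequence, there are $p,q\in\Sp^2$ with
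\be\label{ns}
m_k\to q\ \text{ locally uniformly on }\Sp^2\setminus\{p\},\qquad m_k^{-1}\to p\ \text{ locally uniformly on }\Sp^2\setminus\{q\}.
\ee
It follows that, for a divergent sequence,
\be\label{vanish}
d(w\circ m_k)\wto0\quad\text{in }L^2\qquad\text{for every }w\in W^{1,2}(\Sp^2).
\ee
Indeed $\|d(w\circ m_k)\|=\|dw\|$, so by density we may take $w$ smooth. Then $w\circ m_k$ is bounded in $W^{1,2}$, and by (\ref{ns}) all its weak limits are constant.

\begin{Prop}\label{pr-split}{\bf[Splitting into bubbles]}
Let $(\bP_k,J_k)$ be conformal pairs on $\Sp^2$ with $\|\bP_k\|_{L^\infty}+\|d\bP_k\|+\|dJ_k\|\le\Lambda$. Along a subsequence there are $N\ge0$, transformations $f_k^1,\dots,f^N_k\in\Mob$, with inverses $g_k^1,\dots,g^N_k$, and conformal pairs $(\bx^i,J^i)$ with $\bx^i$ nonconstant, such that
\begin{itemize}
\item[{\rm(a)}] $g_k^j\circ f_k^i$ diverges whenever $i\ne j$;
\item[{\rm(b)}] $(\bP_k,J_k)\circ f_k^i\wto(\bx^i,J^i)$ weakly in $W^{1,2}(\Sp^2)$;
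\item[{\rm(c)}] the remainder $\br_k:=\bP_k-\sum_i\bx^i\circ g_k^i$ converges uniformly to a constant $\vec c$, and $\|d\br_k\|\to0$;
\item[{\rm(d)}] $\|d\bP_k\|^2\to\sum_i\|d\bx^i\|^2$.
\end{itemize}
\end{Prop}

\noindent{\bf Proof of Proposition~\ref{pr-split}.}
For any $m_k\in\Mob$, the pairs $(\bP_k,J_k)\circ m_k$ are bounded in $W^{1,2}(\Sp^2)$, so a subsequence converges weakly to a conformal pair.

\medskip

\noindent{\it Step 1: a largest family.} Consider any subsequence and any family satisfying (a) and (b) with all $\bx^i$ nonconstant. The empty family is allowed. Set $\bx^i_k=\bx^i\circ g^i_k$ and $J^i_k=J^i\circ g^i_k$. Composing with $f_k^i$ and using (b), (a) and (\ref{vanish}), we find
\[
\langle d\bP_k,d\bx^i_k\rangle\to\|d\bx^i\|^2,\qquad\langle d\bx^j_k,d\bx^i_k\rangle\to0\quad(j\neq i).
\]
Expanding $\|d\br_k\|^2$ therefore gives
\be\label{pyth}
\|d\bP_k\|^2=\sum_i\|d\bx^i\|^2+\|d\br_k\|^2+o(1).
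\ee
The same computation for $J_k$ gives $\sum_i\|dJ^i\|^2\le\Lambda^2$, so that $N\le C\Lambda^2$ by Lemma~\ref{lm-global}. We fix a subsequence and a family for which $N$ is as large as possible. The maps $\br_k$ are bounded in $L^\infty\cap W^{1,2}$.

\medskip

\noindent{\it Step 2: the remainder tends to zero in BMO.} We claim that
\be\label{noprofile}
d(\br_k\circ m_k)\wto0\qquad\text{for every sequence }m_k\in\Mob .
\ee
It suffices to check this along subsequences for which $(\bP_k,J_k)\circ m_k$ converges weakly and each $g^i_k\circ m_k$ either converges or diverges.

If all the $g^i_k\circ m_k$ diverge, then the weak limit of $\bP_k\circ m_k$ is constant, for otherwise $m_k$ could be added to the family. The other terms of $\br_k\circ m_k$ are covered by (\ref{vanish}). If instead $g_k^i\circ m_k$ converges for some $i$, then $g^j_k\circ m_k$ diverges for $j\ne i$ by (a), and (\ref{vanish}) again covers these terms. What remains is $(\bP_k\circ f^i_k-\bx^i)\circ(g^i_k\circ m_k)$, which tends weakly to zero by (b). This proves (\ref{noprofile}).

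Now choose a disc on which the mean oscillation of $\br_k$ is at least $\frac12[\br_k]$, and let $m_k(z)=s_kz+a_k$ map $D_1$ onto it. By (\ref{noprofile}) and Rellich's theorem, the mean oscillation of $\br_k\circ m_k$ on $D_1$ tends to zero. Hence $[\br_k]\to0$.

\medskip

\noindent{\it Step 3: the remainder tends to zero in energy.} Testing (\ref{jac}) with $\br_k$, we get
\[
\|d\br_k\|^2=\langle d\br_k,d\bP_k\rangle-\sum_i\langle d\br_k,d\bx^i_k\rangle
=\int_{\Sp^2}\br_k\cdot(dJ_k\wedge d\bP_k)-\sum_i\langle d(\br_k\circ f^i_k),d\bx^i\rangle .
\]
By (H) the integral is at most $C\Lambda^2[\br_k]$, and the sum tends to zero by (\ref{noprofile}). So $\|d\br_k\|\to0$, and (\ref{pyth}) gives (d).

\medskip

\noindent{\it Step 4: the remainder tends uniformly to a constant.} Subtracting the equations (\ref{jac}) of the pairs $(\bx^i_k,J^i_k)$ from that of $(\bP_k,J_k)$ gives
\be\label{rem}
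d{*}d\br_k=-\,dJ_k\wedge d\br_k-\sum_id(J_k-J^i_k)\wedge d\bx^i_k .
\ee
Let $\vec w^{\,i}_k$ be the solution with zero mean on $\Sp^2$ of
\[
d{*}d\vec w^{\,i}_k=-\,d(J_k\circ f^i_k-J^i)\wedge d\bx^i .
\]
Since $\bx^i$ is Lipschitz, (b) shows that the right side tends weakly to zero in $L^2(\Sp^2)$. Hence $\vec w^{\,i}_k\wto0$ in $W^{2,2}(\Sp^2)$, and so $\vec w^{\,i}_k\to0$ uniformly. By (\ref{rem}), the map $\vec w_k=\br_k-\sum_i\vec w^{\,i}_k\circ g^i_k$ solves $d{*}d\vec w_k=-dJ_k\wedge d\br_k$. Thus (W) and Step 3 give
\[
\osc\vec w_k\le C\Lambda\|d\br_k\|\to0 .
\]
Consequently $\osc\br_k\to0$, and a further subsequence satisfies (c).\hfill$\Box$

\section{A common Lipschitz gauge for finitely many M\"obius transformations.}

\begin{Lm}\label{lm-gauge}{\bf[Common gauge Lemma]}
For every $N$ there is a constant $L_N$ with the following property. Given $g^1,\dots,g^N\in\Mob$, there is an orientation preserving bilipschitz homeomorphism $\Psi$ of $\Sp^2$, fixing $\infty$, such that each $g^i\circ\Psi:\Sp^2\to\Sp^2$ is $L_N$-Lipschitz.
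\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm-gauge}.}
Up to a rotation of the target sphere, $g^i(z)=(z-a_i)/s_i$ with $a_i=(x_i,y_i)\in\C$ and $s_i>0$. After composing all the $g^i$ on the right with one large dilation, which we absorb into $\Psi$, we may assume that $|a_i|\le1$ and $s_i\le1$. The map $g^i$ pulls the line element $|dz|/(1+|z|^2)$ back to $\rho_i|dz|$, where
\[
\rho_i(z)=\frac{s_i}{s_i^2+|z-a_i|^2}.
\]
Define $T(x,y)=(X(x),Y(y))$ by
\[
X(x)=x+\sum_{i=1}^N\arctan\frac{x-x_i}{s_i},\qquad Y(y)=y+\sum_{i=1}^N\arctan\frac{y-y_i}{s_i}.
\]
The derivatives $X'$ and $Y'$ lie between $1$ and $1+\sum_is_i^{-1}$, and $|T(z)-z|\le3N$. So $T$ is an orientation preserving bilipschitz diffeomorphism of $\C$, and $1+|T(z)|^2$ is comparable to $1+|z|^2$ with constants depending only on $N$. The formula $2|z-z'|(1+|z|^2)^{-1/2}(1+|z'|^2)^{-1/2}$ for the chordal distance shows that $T$ extends to a bilipschitz homeomorphism of $\Sp^2$ fixing $\infty$.

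We take $\Psi=T^{-1}$. It remains to check that, on $\C$,
\be\label{lip}
\rho_i\,|dz|\le L_N\,\frac{|dT|}{1+|T|^2},\qquad\text{where }|dT|^2=X'(x)^2dx^2+Y'(y)^2dy^2 .
\ee
We have $X'(x)\ge s_i/(s_i^2+(x-x_i)^2)\ge\rho_i(z)$, and likewise $Y'(y)\ge\rho_i(z)$. Hence $\rho_i|dz|\le|dT|$, which gives (\ref{lip}) for $|z|\le2$. For $|z|\ge2$ we have $\rho_i\le4|z|^{-2}$ and $|dz|\le|dT|$, which gives (\ref{lip}) there too.\hfill$\Box$

\section{The proof of Theorem~\ref{th-main}.}

We shall use the weak continuity of Jacobians in the following form. If uniformly Lipschitz maps $\vec a_k:\Sp^2\to\R^n$ converge uniformly to $\vec a$, then $d\vec a_k\wedge d\vec a_k\wto d\vec a\wedge d\vec a$ weakly$^*$ in $L^\infty$. In particular,
\be\label{wc}
(\vec a_k)_*[\Sp^2]\to\vec a_*[\Sp^2]\qquad\text{and}\qquad\Area(\vec a)\le\liminf_k\Area(\vec a_k).
\ee

\noindent{\bf Proof of Theorem~\ref{th-main}.}
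Let $J_k$ be the oriented tangent plane of $\bP_k$. By (\ref{hyp}), (\ref{gauss}) and the compactness of $M^m$, Proposition~\ref{pr-split} applies. We have $N\ge1$, since otherwise (c) would force $\diam\bP_k(\Sp^2)\to0$. The maps $\bx^i$ take values in $M^m$, so they are conformal elements of $\F$ by Lemma~\ref{lm-global}. We pass to further subsequences as needed.

\medskip

\noindent{\it Proof of (\ref{c2}).} The measures $|d(J_k\circ f^i_k)|^2\,dvol_{\Sp^2}$ converge weakly to a finite measure $\nu^i$. Let $B^i$ be the finite set of its atoms of mass at least $\varepsilon_0$. Each other point is the center of a closed disc of $\nu^i$-measure less than $\varepsilon_0$, and Lemma~\ref{lm-local} applies on that disc for large $k$. So $\bP_k\circ f^i_k$ is bounded in $W^{2,2}_{loc}(\Sp^2\setminus B^i)$, and (b) identifies its weak limit.

\medskip

\noindent{\it Proof of (\ref{c1}).} Let $\Psi_k$ be given by Lemma~\ref{lm-gauge} for $g^1_k,\dots,g^N_k$. By the Arzel\`a--Ascoli theorem, the homeomorphisms $\sigma^i_k:=g^i_k\circ\Psi_k$ converge uniformly to Lipschitz maps $\sigma^i:\Sp^2\to\Sp^2$, which are onto. By (c),
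\be\label{finf}
\bP_k\circ\Psi_k=\br_k\circ\Psi_k+\sum_i\bx^i\circ\sigma^i_k\ \longrightarrow\ \bff_\infty:=\vec c+\sum_i\bx^i\circ\sigma^i
\ee
uniformly. The map $\bff_\infty$ is Lipschitz and takes values in $M^m$.

\medskip

\noindent{\it Structure of $\bff_\infty$.} By (a) and (\ref{ns}) there are points $p^{ij}$, for $i\ne j$, such that $g^j_k\circ f^i_k\to p^{ji}$ locally uniformly on $\Sp^2\setminus\{p^{ij}\}$. Put
\[
P^i=\{p^{ij}:j\ne i\},\qquad U^i=(\sigma^i)^{-1}(\Sp^2\setminus P^i).
\]
Since $\sigma^j_k=(g^j_k\circ f^i_k)\circ\sigma^i_k$, we have $\sigma^j\equiv p^{ji}\in P^j$ on $U^i$ for $j\neq i$. In particular the open sets $U^i$ are disjoint. By (c), $\bP_k\circ f^i_k$ converges pointwise outside $P^i$ to $\bx^i+\vec c+\sum_{j\ne i}\bx^j(p^{ji})$. Comparing with (b), we see that $\vec c+\sum_{j\ne i}\bx^j(p^{ji})=0$. Therefore
\be\label{struct}
\bff_\infty=\bx^i\circ\sigma^i\ \text{ on }U^i,\qquad\text{and }\ \bx^i\circ\sigma^i\ \text{ takes finitely many values outside }U^i .
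\ee

\noindent{\it Proof of (\ref{c3}).} As $\sigma^i$ is onto, the compact set $\bff_\infty(\Sp^2)$ contains $\bx^i(\Sp^2\setminus P^i)$, hence also $\bx^i(\Sp^2)$. By (\ref{finf}) and (\ref{struct}), it has at most finitely many points outside the nonempty compact set $\bigcup_i\bx^i(\Sp^2)$. Such points would be isolated in $\bff_\infty(\Sp^2)$, which is connected, so there are none.

\medskip

\noindent{\it Proof of (\ref{c4}) and (\ref{c5}).} The differential of a Lipschitz map vanishes almost everywhere on each level set. So $d(\bx^i\circ\sigma^i)=0$ almost everywhere outside $U^i$, and $d\bff_\infty=0$ almost everywhere outside $\bigcup_iU^i$. With (\ref{struct}) this gives
\[
\Area(\bff_\infty)=\sum_i\Area(\bx^i\circ\sigma^i),\qquad(\bff_\infty)_*[\Sp^2]=\sum_i(\bx^i\circ\sigma^i)_*[\Sp^2].
\]
Each $\bx^i\circ\sigma^i_k$ is an orientation preserving bilipschitz reparametrization of $\bx^i$, so it has the same area and the same current as $\bx^i$. Then (\ref{wc}) gives
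\[
(\bx^i\circ\sigma^i)_*[\Sp^2]=\bx^i_*[\Sp^2],\qquad\Area(\bx^i\circ\sigma^i)\le\Area(\bx^i).
\]
The opposite inequality follows from the area formula: since $\sigma^i$ is onto, every point has at least as many preimages under $\bx^i\circ\sigma^i$ as under $\bx^i$. This proves (\ref{c5}) and the equality in (\ref{c4}). Finally, (d) says that $\Area(\bP_k)\to\sum_i\Area(\bx^i)$.\hfill$\Box$

\begin{Co}\label{co}
The map $\bff_\infty$ constructed above satisfies $(\bP_k)_*[\Sp^2]\to(\bff_\infty)_*[\Sp^2]$, and it is homotopic to $\bP_k$ for large $k$. If $\bP_k(\infty)=x_0$ for all $k$, then $\bff_\infty$ and $\bP_k$ define the same element of $\pi_2(M^m,x_0)$ for large $k$.
\end{Co}

\noindent{\bf Proof of Corollary~\ref{co}.}
Let $\vec v_k=\vec c+\sum_i\bx^i\circ g^i_k$. By (c), $\bP_k-\vec v_k\to0$ in $C^0\cap W^{1,2}$, so $\int\bP_k^*\omega-\int\vec v_k^{\,*}\omega\to0$ for every smooth $2$-form $\omega$ on $\R^n$. The maps $\vec v_k\circ\Psi_k$ are uniformly Lipschitz and converge to $\bff_\infty$, so (\ref{wc}) gives the first assertion.

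The homeomorphism $\Psi_k$ has degree one and fixes $\infty$, so it is homotopic to the identity relative to $\infty$. For large $k$, the nearest point projection onto $M^m$ of the segment from $\bP_k\circ\Psi_k$ to $\bff_\infty$ is a homotopy between these two maps. It is stationary wherever they agree.\hfill$\Box$

\end{document}
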